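\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Commutators as sums of differences of polynomial values]
{Commutators as sums of differences of polynomial values: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an infinite field of characteristic not $2$, let $f$ be a
noncommutative polynomial with a nonscalar value in $M_n(F)$, and let
$A=M_n(B)$, where $B$ is any unital $F$-algebra. We give a short proof, from
first principles, that every commutator in $A$ is a sum of $24$ elements of
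$f(A)-f(A)$. This contains a theorem of Bre\v sar, who obtained $1936k^2+22k$
summands under the hypothesis that each element of $A$ is, modulo the center, a
sum of $k$ commutators. The proof rests on a comparison of degrees of the entries
of a generic value of $f$. The same comparison gives a short proof of Bre\v sar's
theorem on square-zero matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=f(X_1,\dots,X_m)$ be an element of the free algebra
$F\langle\mathcal X\rangle$ over a field $F$, and let $A$ be a unital
$F$-algebra. We denote the set of values of $f$ in $A$ by $f(A)$. This set is
invariant under conjugation, since automorphisms of $A$ commute with evaluation
of $f$. For $T\subseteq A$ we put $T-T=\{t-t'\,|\,t,t'\in T\}$.

Bre\v sar \cite{B} proved two main Waring type theorems about a polynomial $f$
that is neither an identity nor a central polynomial of $M_n(F)$, that is, one
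with a nonscalar value in $M_n(F)$. In the first \cite[Theorem 3.12]{B}, $F$ is
infinite of characteristic not $2$ and $A=M_n(B)$ for a unital algebra $B$. If
each element of $A$ is, modulo the center, a sum of $k$ commutators, then
$1936k^2+22k$ summands from $f(A)-f(A)$ suffice to express any commutator in $A$.
In the second \cite[Theorem 3.18]{B}, $F$ is algebraically closed of
characteristic $0$ and $A=M_n(F)$, and the conclusion is that every square-zero
matrix belongs to $f(A)-f(A)$.

Much smaller bounds have since been found in special cases. Bre\v sar and
\v Semrl \cite{BS} showed that two summands suffice in $M_n(\mathbb C)$. Over
algebraically closed fields of characteristic $0$, Bre\v sar and Vol\v ci\v c
\cite{BV} showed that one suffices in $M_n(F)$ when $n$ is large relative to $f$,
and that seven suffice when $A\cong M_2(A)$. These arguments use eigenvalues in
the ground field and do not cover the general theorem. The 2026 survey \cite{BM}
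records it in its original form, and we know of no proof of it other than the
one in \cite{B}. That proof uses Herstein's theory of Lie ideals, Amitsur's
theorem on products of nonidentities of $M_n(F)$, an analysis of local linear
dependence by means of Capelli polynomials, and the theorem from \cite{ABESV}
that commutators in $M_n(B)$ are sums of $22$ square-zero elements.

Our purpose is to give a proof that needs only matrix multiplication and the
expansion of a determinant. It also removes the hypothesis involving $k$ and
lowers the bound to $24$ (Theorem \ref{main}). Where \cite{B} looks for two values
of $f$ with an invertible commutator, we look for one value with an invertible
off-diagonal block of size $\lceil n/3\rceil$. Section \ref{s2} finds it by
comparing degrees. In Section \ref{s3}, one identity shows that such a block
yields a whole off-diagonal corner of $A$, and another builds every commutator
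from three such corners. The comparison of degrees also gives the second main
theorem of \cite{B} (Theorem \ref{second}). The results on linear spans in
\cite[Section 2]{B} are not treated here.

Several of the ideas have earlier sources. The plan of passing from a conjugation
invariant set to commutators through square-zero elements is that of \cite{B}.
Conjugation by $1+u$ with $u^2=0$ is an old device in the study of invariant
additive subgroups; see \cite{A56} and, for recent work, \cite{GLT}. Lemma
\ref{comm} adapts the $2\times2$ computation in the proof of
\cite[Theorem 3.10]{BV} to blocks of unequal size. Finally, the comparison of
degrees is a matrix form of the classical leading term argument for twisted
polynomial rings and cyclic division algebras. What shortens the proof is the
observation that it applies directly to off-diagonal minors.

\section{On minors of values of polynomials}\label{s2}

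The first subsection deals with generic matrices, and the second specializes
them to matrices over $F$.

\subsection{Degree lemma}\label{s21}
Fix $n\ge2$ and index rows and columns by $\Z_n=\Z/n\Z$. Let $P$ be the
commutative polynomial ring over $F$ in the variables $\xi^{(l)}_{ij}$, where
$i,j\in\Z_n$ and $l\ge 1$, and let $\Xi_l=(\xi^{(l)}_{ij})\in M_n(P)$ be the
generic matrices. Grade $P$ by giving $\xi^{(l)}_{ij}$ the degree in
$\{1,\dots,n\}$ that is congruent to $j-i$ modulo $n$. The $F$-algebra
automorphism $\sigma$ of $P$ given by
$\sigma(\xi^{(l)}_{ij})=\xi^{(l)}_{i+1,j+1}$ preserves degrees.

Let $R$ be the set of all $a=(a_{ij})\in M_n(P)$ such that, for all $i,j$,
\begin{enumerate}
\item[(i)] $a_{i+1,j+1}=\sigma(a_{ij})$, and
\item[(ii)] every monomial in $a_{ij}$ has degree congruent to $j-i$ modulo $n$.
\end{enumerate}
Both conditions pass to linear combinations and products, and both hold for $1$
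and for each $\Xi_l$. Thus $R$ is an $F$-algebra that contains every polynomial
in the generic matrices.

\begin{lemma}\label{deg}
Let $a\in R$.
\begin{enumerate}
\item[{\rm (a)}] If $a$ is not diagonal, then there is a nonzero $s\in\Z_n$ such
that the minor of $a$ with rows $I$ and columns $I+s$ is nonzero for every
nonempty $I\subseteq\Z_n$ disjoint from $I+s$.
\item[{\rm (b)}] If $a\ne0$, then $\det a\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_s=\deg a_{0s}$, where $\deg 0=-\infty$. By (i), $\deg a_{ij}=d_{j-i}$. By
(ii), a finite $d_s$ is congruent to $s$ modulo $n$, so the finite $d_s$ are
pairwise distinct.

(a) Choose $s$ with $d_s$ largest among all $s\neq 0$. As $a$ is not diagonal,
$d_s$ is finite. The matrix $(a_{i,j+s})_{i,j\in I}$ involves no diagonal entry
of $a$, because $I$ and $I+s$ are disjoint. Hence its own diagonal entries have
degree $d_s$ and all its other entries have smaller degree. In the expansion of
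its determinant, the diagonal product therefore has larger degree than any other
term, and cannot cancel.

(b) Choose $s$ with $d_s$ largest among all $s\in\Z_n$, and argue in the same way
with $I=\Z_n$.
\end{proof}

Part (b) is needed only for Theorem \ref{second}. For polynomials in the generic
matrices it is a known form of Amitsur's theorem \cite{A55}; see also
\cite[Theorem 2.4]{LZ} and \cite[Corollary 3.4]{B}.

\subsection{A value with an invertible block}
We express the invertibility of an off-diagonal block in terms of idempotents.

\begin{lemma}\label{block}
Let $F$ be infinite and let $f\in F\langle\mathcal X\rangle$ have a nonscalar
value in $M_n(F)$. For every idempotent $e\in M_n(F)$ of rank at most
$\lceil n/3\rceil$, there exist $t\in f(M_n(F))$ and $q\in eM_n(F)(1-e)$ such
that $qte=e$.
\end{lemma}

\begin{proof}
We may assume that $e\ne0$. A nonscalar matrix is similar to a nondiagonal one,
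so $f$ has a nondiagonal value. Hence $a=f(\Xi_1,\dots,\Xi_m)\in R$ is not
diagonal. Let $s\ne0$ be given by Lemma \ref{deg}\,(a), and let $J$ be a maximal
subset of $\Z_n$ disjoint from $J+s$. By maximality,
$$\Z_n=J\cup(J+s)\cup(J-s),$$
so $|J|\ge\lceil n/3\rceil$. Take $I\subseteq J$ with $|I|={\rm rank}\,e$.

The minor of $a$ with rows $I$ and columns $I+s$ is a nonzero polynomial. Since
$F$ is infinite, we can give the variables values in $F$ at which it does not
vanish. This turns $a$ into a matrix $t\in f(M_n(F))$ whose $I\times(I+s)$ block
is invertible. Let $q$ have the inverse of this block in position $(I+s)\times I$
and zeros elsewhere, and let $e_0$ be the diagonal idempotent supported on $I+s$.
Then $qte_0=e_0$, and $q\in e_0M_n(F)(1-e_0)$ because $I$ and $I+s$ are disjoint.
The idempotents $e_0$ and $e$ have equal rank and so are similar. Conjugating
$e_0$, $t$, and $q$ simultaneously proves the lemma.
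\end{proof}

\section{Waring type results}\label{s3}

We prove two lemmas by direct computation, deduce the main theorems, and end with
some comments.

\subsection{Two lemmas on corners}
In this subsection, $e$ is an idempotent in a unital ring $A$, and
$$U=eA(1-e),\qquad V=(1-e)Ae.$$
If $u$ lies in $U$ or in $V$, then $u^2=0$ and so $(1+u)^{-1}=1-u$.

\begin{lemma}\label{corner}
Suppose that $2$ is invertible in $A$ and that $T\subseteq A$ is invariant under
conjugation. If $qte=e$ for some $t\in T$ and $q\in U$, then every element of $U$
is a sum of two elements of $T-T$.
\end{lemma}

\begin{proof}
For each $u\in U$, the set $T$ contains
\begin{equation}\label{tu}
t_u=(1+u)t(1-u)=t+[u,t]-utu.
\end{equation}
Moreover, $qtu=qteu=u$, and in particular $qtq=q$. Consequently,
$$(t_u-t_{u+q})+(t_q-t)=qtu+utq=u+utq.$$
Given $w\in U$, take $u=w-\frac12wtq\in U$. Then $utq=\frac12wtq$, so the
right-hand side equals $w$.
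\end{proof}

\begin{lemma}\label{comm}
Suppose that $e=qp$ for some $q\in U$ and $p\in V$. Then, for all $x,y\in A$, the
commutator $[ex,y]$ is congruent modulo $U+V$ to a sum of three conjugates of
elements of $U$.
\end{lemma}

\begin{proof}
Put $b=exe$ and $c=eye$. Discarding the terms that lie in $U$ or $V$, we get
$$[ex,y]\equiv[b,c]+[ex(1-e),(1-e)ye]\pmod{U+V}.$$
Since $qp=e$, we also have
$$[b,c]=[bq,pc]+[-cbq,p].$$
Thus $[ex,y]$ is congruent to a sum of three commutators $[u,v]$ with $u\in U$
and $v\in V$. Each of them is congruent to a conjugate of $u$, because
$$(1-v)u(1+v)=[u,v]+u-vuv$$
and $vuv\in V$.
\end{proof}

\subsection{The main theorems}
Since $0\in f(A)-f(A)$, the number $24$ below may be replaced by any larger one.
The following theorem therefore contains \cite[Theorem 3.12]{B}.

\begin{theorem}\label{main}
Let $A=M_n(B)$, where $n\ge 2$ and $B$ is any unital algebra over an infinite
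field $F$ with ${\rm char}(F)\ne2$. If $f\in F\langle\mathcal X\rangle$ is neither
an identity nor a central polynomial of $M_n(F)$, then every commutator in $A$ is
a sum of $24$ elements of $f(A)-f(A)$.
\end{theorem}

\begin{proof}
Regard $M_n(F)$ as a unital subalgebra of $A$, so that $f(M_n(F))\subseteq f(A)$.
Let $D$ be the set of sums of two elements of $f(A)-f(A)$. It is invariant under
conjugation. Write $1=e_1+e_2+e_3$, where the $e_i\in M_n(F)$ are orthogonal
diagonal idempotents, possibly zero, of rank at most $\lceil n/3\rceil$. Put
$$U_i=e_iA(1-e_i),\qquad V_i=(1-e_i)Ae_i,\qquad N=U_1+U_2+U_3.$$
Then $N$ consists of all matrices whose three diagonal blocks are zero, so it
also contains each $V_i$.

By Lemma \ref{block}, $q_it_ie_i=e_i$ for some $t_i\in f(A)$ and $q_i\in U_i$.
Lemma \ref{corner} gives $U_i\subseteq D$. Lemma \ref{comm}, applied with $q=q_i$
and $p=(1-e_i)t_ie_i$, then shows that $[e_ix,y]\in D+D+D+N$ for all $x,y\in A$.
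Hence
$$[x,y]=[e_1x,y]+[e_2x,y]+[e_3x,y]$$
is a sum of nine elements of $D$ and one element of $N$. As $N\subseteq D+D+D$,
it is a sum of twelve elements of $D$.
\end{proof}

For commutative $B$, this replaces the number $7788$ in
\cite[Corollary 3.13]{B} by $24$. The numbers $1958$ and $3916$ in
\cite[Corollaries 3.15 and 3.17]{B} are lowered as follows, by the same deduction
as in \cite{B}.

\begin{corollary}\label{inf}
Let $F$ be an infinite field with ${\rm char}(F)\ne2$ and let
$f\in F\langle\mathcal X\rangle$ be nonconstant.
\begin{enumerate}
\item[{\rm (a)}] If $A={\rm End}_F(W)$ for an infinite-dimensional vector space
$W$, then every element of $A$ is a sum of $24$ elements of $f(A)-f(A)$.
\item[{\rm (b)}] If $F=\mathbb C$ and $A=B(H)$ for an infinite-dimensional
Hilbert space $H$, then every element of $A$ is a sum of $48$ elements of
$f(A)-f(A)$.
\end{enumerate}
\end{corollary}

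\begin{proof}
The algebra $M_n(F)$ has no nonzero identity of degree less than $2n$
\cite[Lemma 6.38]{INCA}. Applying this to $[f,X_{m+1}]$, we see that $f$ has a
nonscalar value in $M_n(F)$ for large $n$. In both cases $A\cong M_n(A)$, so
Theorem \ref{main} applies. Finally, every element of $A$ is a commutator in case
(a) \cite[Proposition 12]{M}, and a sum of two commutators in case (b)
\cite{Hal}.
\end{proof}

Better bounds are known for (b) \cite[Theorem 4.2]{BS}, and for (a) when $F$ is
algebraically closed of characteristic $0$ \cite[Corollary 3.11]{BV}.

We turn to \cite[Theorem 3.18]{B}. The proof uses the separability of the minimal
polynomial of a generic value, as is done for prime $n$ in \cite{KRZ, BS, BV}.
Its last paragraph is the diagonal case of the argument in
\cite[Lemma 3.10\,(d)]{B}.

\begin{theorem}\label{second}
Let $A=M_n(F)$, where $n\ge2$ and $F$ is algebraically closed of characteristic
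$0$. If $f\in F\langle\mathcal X\rangle$ is neither an identity nor a central
polynomial of $A$, then every square-zero matrix in $A$ lies in $f(A)-f(A)$.
\end{theorem}

\begin{proof}
In the notation of Subsection \ref{s21}, let $a=f(\Xi_1,\dots,\Xi_m)$ and let
$P_0$ be the $F$-algebra $\{z\in P\,|\,z1\in R\}$. By (i) and (ii), $P_0$ contains
the trace of every element of $R$. By Newton's identities, it then contains the
coefficients of the characteristic polynomial of $a$. The Cayley--Hamilton
theorem thus allows us to choose a nonzero $h\in P_0[X]$ of least degree with
$h(a)=0$. Then $h'(a)$ is a nonzero element of $R$. So is $[a,\Xi_{m+1}]$, since
$f$ has a nonscalar value. By Lemma \ref{deg}\,(b), both have nonzero determinant.

Give the variables values in $F$ at which neither determinant vanishes. We obtain
$t\in f(A)$, $y\in A$, and $g\in F[X]$ such that $g(t)=0$, while $g'(t)$ and
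$[t,y]$ are invertible. Every eigenvalue $\lambda$ of $t$ is then a simple root
of $g$, so $t$ is diagonalizable. Furthermore,
$$n={\rm rank}\,[t-\lambda1,y]\le2\,{\rm rank}\,(t-\lambda1),$$
so $\lambda$ has multiplicity at most $r=\lfloor n/2\rfloor$.

After a conjugation, $t={\rm diag}(\lambda_1,\dots,\lambda_n)$ with equal
eigenvalues listed consecutively. Then $\lambda_i\ne\lambda_{i+r}$ for
$1\le i\le r$. Let $0\le\ell\le r$ and $u=\sum_{i=1}^{\ell}e_{i,i+r}$, where the
$e_{ij}$ are the matrix units. Since $u^2=utu=0$, formula \eqref{tu} shows that
$f(A)-f(A)$ contains
$$t_u-t=\sum_{i=1}^{\ell}(\lambda_{i+r}-\lambda_i)e_{i,i+r},$$
a square-zero matrix of rank $\ell$. This finishes the proof, because a
square-zero matrix has rank at most $r$ and is determined up to similarity by its
rank.
\end{proof}

\subsection{Concluding remarks}
Lemma \ref{comm} also improves the result on square-zero elements whose place it
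takes.

\begin{remark}
Let $B$ be any unital ring and let $n\ge2$. Choose diagonal idempotents
$e_1,e_2,e_3\in M_n(B)$ as in the proof of Theorem \ref{main}. Since
$\lceil n/3\rceil\le n/2$, suitable sums of matrix units give factorizations
$e_i=q_ip_i$ with $q_i\in U_i$ and $p_i\in V_i$. The count in that proof then
shows that every commutator in $M_n(B)$ is a sum of $12$ square-zero elements,
compared with $22$ in \cite[Theorem 4.4]{ABESV}.
\end{remark}

We have kept the argument short rather than trying to minimize the number of
summands. That number cannot be $1$ in general, even for $B=F=\mathbb C$
\cite[Theorem 1.2]{BS}. The following variant of the question that closes
\cite{B} remains.

\begin{question}
What is the least number of summands for which Theorem \ref{main} holds?
\end{question}

\end{document}
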